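\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{conj*}{Conjecture}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\let\on=\operatorname
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Qb{\overline{\mathbb Q}}
\def\Res{\on{Res}}
\def\p{\partial}

\begin{document}

\title{Osserman's Problem for Minimal Surfaces of Large Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53A10, 14H30, 11J81}
\keywords{Minimal surface, Gauss map, omitted value, spinor representation, periods}

\begin{abstract}
This paper concerns Osserman's question whether the Gauss map of a complete
non-flat minimal surface of finite total curvature in $\R^3$ can omit three
values. We show that if it does, and if its degree exceeds $12(\gamma-1)$,
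where $\gamma$ is the genus, then the Weierstrass data are defined over a
number field, up to a linear change of spinors. In each genus this covers all
but finitely many values of the total curvature. We deduce that, in this
range, a surface with two ends of non-parallel flux omits at most two values.
For the other surfaces in the range we reach the same conclusion assuming
Grothendieck's period conjecture for abelian varieties. The degrees up to
$12(\gamma-1)$ remain open.
\end{abstract}

\maketitle

\section*{Introduction}

The normal directions missed by a complete minimal surface in $\R^3$ have
been studied for more than sixty years. Fujimoto \cite{fuj88} proved that a
non-flat one misses at most four, which is sharp. When the total curvature is
finite, Osserman \cite{oss64} showed that at most three are missed, and he
asked whether three can occur \cite[\S 9]{oss86}. The catenoid misses two, as
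do the examples of Miyaoka and Sato \cite{ms94}, and two is expected to be the
true bound. A proof was announced in the preprint \cite{jme16}, but the
question continues to be listed as open, see \cite{mat26}.

Little is known about a surface which misses three directions. Let $\gamma$ be
its genus, $k$ the number of its ends and $d$ the degree of its Gauss map, so
that the total curvature is $-4\pi d$. Then $\gamma\ge1$ by \cite{oss64},
$d\ge4$ by the work of Weitsman and Xavier \cite{wx87} and of Fang
\cite{fan93}, and $d\le 2\gamma-2+k$ by the estimate of Kawakami, Kobayashi
and Miyaoka \cite{kkm08}. For embedded ends the last inequality only says
that $\gamma\geq 1$. None of these results bounds $d$ or $k$ from above in
any positive genus.

We consider here the range $d>12(\gamma-1)$, which contains every surface
with at least $11\gamma-10$ ends. Our main result, Theorem \ref{rigid}, is
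that three omitted values then force the conformal structure, the ends and
the normalized Weierstrass data to be defined over a number field. The
condition that the surface closes up thus becomes a relation among periods
of algebraic differentials, and this has two consequences. {\it If
$d>12(\gamma-1)$ and two ends have linearly independent fluxes, the Gauss map
omits at most two values} (Theorem \ref{flux}). {\it If Grothendieck's period
conjecture holds for abelian varieties over number fields, the hypothesis on
the fluxes can be dropped} (Theorem \ref{cond}). The ends need not be
embedded, and no symmetry is assumed.

This falls short of a complete solution. The second statement is conditional,
and neither applies when $\gamma\ge2$ and $d\le12(\gamma-1)$. The period
conjecture is addressed in some very recent preprints \cite{goe26,oai26},
which we have not examined and do not use.

Our main tools are the spinor representation of minimal surfaces, due to
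Sullivan and developed by Kusner and Schmitt \cite{ks96}, and W\"ustholz's
analytic subgroup theorem \cite{wus89}. Braden \cite{bra21} has applied the
latter to another geometric period problem, the one for spectral curves of
monopoles.

We begin by fixing notation. We then attach a holomorphic differential to
three omitted values and pair it with the Weierstrass forms. Counting its
zeros leads to the rigidity theorem, and an example shows that this argument
needs a bound on the degree. The period problem is treated last, with the
transcendence argument in an appendix.

\section{Surfaces of Finite Total Curvature}

We write $v\cdot v'$ for the complex {\it bilinear} extension of the inner
product of $\R^3$, and $\Qb\subset\C$ for the field of algebraic numbers. For
the classical facts in this section we refer to \cite{oss86,jm83,ks96}.

Let $X:M\to\R^3$ be a complete, non-flat minimal immersion of a connected
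oriented surface, with finite total curvature. Then $M=\Sigma\setminus E$,
where $\Sigma$ is a compact Riemann surface of genus $\gamma$ and $E$ is the
set of the $k$ {\it ends}. The $\C^3$-valued differential $\Phi=2\p X$ is
meromorphic on $\Sigma$, has neither zeros nor poles on $M$, and satisfies
$\Phi\cdot\Phi=0$. Since $X=\on{Re}\int\Phi$ is single valued, all periods of
$\Phi$ on $M$ are purely imaginary. In particular
\begin{equation}\label{eq:realres}
\Res_p\Phi\in\R^3\qquad(p\in E).
\end{equation}
The vector $2\pi\Res_p\Phi$ is the {\it flux} of the end $p$.

The null vector $\Phi$ has a square root: there are meromorphic sections
$e,f$ of a square root of the canonical bundle with
$$\Phi=\big(e^2-f^2,\ i(e^2+f^2),\ 2ef\big),$$
and $f/e$ is the Gauss map. For $p\in\Sigma$ we let $m_p\ge1$ be the local
degree of the Gauss map and $n_p$ the order of the pole of $\Phi$. Thus
$n_p=0$ on $M$, and $n_p\ge2$ on $E$. The ends with $n_p=2$ are the embedded
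ones. Such an end is {\it catenoidal} if $m_p=1$, and then its flux is a
non-zero multiple of its limit normal. It is {\it planar} if $m_p\ge2$.

\section{The Differential Attached to Three Omitted Values}

\subsection{Normalizing the spinors}
In this section and the next, the Gauss map omits three values. We replace
$(e,f)$ by a basis $(e_0,f_0)$ of their span for which $g=f_0/e_0$ omits
$0,1,\infty$ on $M$, and we put
$$\omega=e_0^2,\qquad q(x)=\big(1-x^2,\ i(1+x^2),\ 2x\big),\qquad
\Psi=q(g)\,\omega .$$
A linear change of spinors acts linearly on their squares and preserves the
null cone. Hence there is a constant complex matrix $B$ with
\begin{equation}\label{eq:B}
\Phi=B\Psi,\qquad B^TB=c\on{Id},\qquad c\ne0 .
\end{equation}
We remain free to multiply $\omega$ by a non-zero constant. We write
$q(\infty)=(-1,i,0)$ for the leading coefficient of $q$, and note that
\begin{equation}\label{eq:qq}
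q(a)\cdot q(a)=0,\qquad q(a)\cdot q(a')=-2\qquad
\text{for distinct }a,a'\in\{0,1,\infty\}.
\end{equation}
The order of $\omega$ at $p$ is $-n_p$ if $g(p)\ne\infty$, and $2m_p-n_p$ if
$g(p)=\infty$. Summing over $p$ gives the Jorge--Meeks formula
\begin{equation}\label{eq:JM}
2d=2\gamma-2+\sum_p n_p ,
\end{equation}
so that $d\ge\gamma-1+k$. Three finite sets will be needed:
\begin{gather*}
C=g^{-1}\{0,1,\infty\}\subset E,\qquad C_2=\{p\in C:n_p=2\},\\
D=\{p\in\Sigma\setminus C: m_p\ge2\text{ or }n_p\ge2\}.
\end{gather*}
So $D$ consists of the umbilics and of the ends which are not in $C$.

\subsection{A holomorphic differential}
Consider the differential
$$\alpha=\frac{dg^2}{g^2(g-1)^2\,\omega}.$$
Let $z$ be a coordinate centered at $p\in C$. If $g(p)$ is $0$ or $1$, the
quadratic differential $\alpha\omega$ has leading term $m_p^2\,dz^2/z^2$. If
$g(p)=\infty$, the same is true of $\alpha g^2\omega=dg^2/(g-1)^2$. So
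$\alpha$ has order $n_p-2\geq 0$ at $p\in C$. At any other point its order is
$2m_p-2+n_p\geq 0$. Therefore {\it $\alpha$ is holomorphic on $\Sigma$}. This
recovers Osserman's result $\gamma\ge1$, and counting zeros gives
\begin{equation}\label{eq:zeros}
2\gamma-2=\sum_{p\in C}(n_p-2)+\sum_{p\in D}(2m_p-2+n_p).
\end{equation}

Let $A_p$ be the local primitive of $\alpha$ which vanishes at $p$. For a
meromorphic differential $\psi$ on $\Sigma$ define
$$P(\psi)=\sum_{p\in\Sigma}\Res_p(A_p\psi).$$
We apply $P$ to vector valued differentials componentwise.

\begin{prop}\label{pairing}
The functional $P$ vanishes on differentials of meromorphic functions and on
differentials with at most simple poles. The vector $w=P(\Phi)$ satisfies
$w\cdot w\ne0$.
\end{prop}

\begin{demo}{Proof}
We have $\Res_p(A_p\,dF)=-\Res_p(F\alpha)$, and these numbers add up to zero.
If $\psi$ has at most a simple pole at $p$, then $A_p\psi$ is regular there.

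Next we compute $P(\Psi)$. At $p\notin C$ the order of $A_p$ exceeds $n_p$,
so there is no contribution. At $p\in C$ its order is $n_p-1$. Thus $A_p\Psi$
has a simple pole, and the leading terms found above show that the residue is
$\frac{m_p^2}{n_p-1}\,q(g(p))$. Hence
$$P(\Psi)=\mu_0\,q(0)+\mu_1\,q(1)+\mu_\infty\,q(\infty),\qquad
\mu_a=\sum_{g(p)=a}\frac{m_p^2}{n_p-1}>0 .$$
By \eqref{eq:B} and \eqref{eq:qq},
$w\cdot w=-4c\,(\mu_0\mu_1+\mu_1\mu_\infty+\mu_\infty\mu_0)\ne0$.
\qed\end{demo}

\subsection{The embedded ends}\label{embedded}
Formula \eqref{eq:zeros} controls all ends in terms of the genus, except
those in $C_2$. For these we use \eqref{eq:realres}. For $a=0,1$ put $t=g-a$
and $\omega_a=\omega$. For $a=\infty$ put $t=1/g$ and $\omega_a=g^2\omega$.
At a point $p\in C_2$ with $g(p)=a$, choose a coordinate with $z^{m_p}=t$ and
write
\begin{equation}\label{eq:beta}
\omega_a=b_p\,z^{-2}\,(1+\beta_pz+\cdots)\,dz,\qquad b_p\ne0 .
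\end{equation}

\begin{lem*}
There are constants $\rho_0,\rho_1,\rho_\infty$ such that, for every
$p\in C_2$,
$$\beta_p=\rho_{g(p)}\ \text{ if }m_p=1,\qquad
\beta_p=0\ \text{ if }m_p\ge2 .$$
\end{lem*}

\begin{demo}{Proof}
Let $v_a=Bq(a)$. Then
$$\bar v_a\cdot\Phi=|v_a|^2\,(1-\rho_at+\rho'_at^2)\,\omega_a$$
with constants $\rho_a,\rho'_a$ which depend only on $a$. At $p$ we have
$\Phi=(b_pv_az^{-2}+vz^{-1}+\cdots)\,dz$, where $v=\Res_p\Phi$. The equation
$\Phi\cdot\Phi=0$ gives $v_a\cdot v=0$. Since $v$ is real, also
$\bar v_a\cdot v=0$. As $t^2\omega_a$ is regular at $p$, this says that
$\Res_p\omega_a=\rho_a\Res_p(t\omega_a)$. The left side is $b_p\beta_p$, and
$\Res_p(t\omega_a)$ is $b_p$ if $m_p=1$ and $0$ otherwise.
\qed\end{demo}

\section{Rigidity}

A transcendental number among the values $g(p)$, $p\in D$, behaves like a
free parameter. We shall differentiate $\omega$ with respect to it, keeping
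$g$ fixed. This produces functions with few poles, by \eqref{eq:zeros}, and
many critical points, by \ref{embedded}.

\subsection{Differentiating with respect to a constant}\label{deriv}
Let $\delta:\C\to\C$ be a derivation of the field $\C$, i.e.\ an additive map
satisfying the Leibniz rule. Extend it to $\C(g)$ by $\delta g=0$. The field
$\C(\Sigma)$ of meromorphic functions is a finite extension of $\C(g)$, so
$\delta$ extends uniquely to it.

The extension has a simple local description. Let $p\in\Sigma$ and $m=m_p$,
and embed $\C(\Sigma)$ in $\C((z))$, where $z^m=g-g(p)$, or $z^m=1/g$ if
$g(p)=\infty$. Let $\epsilon_p$ be the image under $\delta$ of the number
$g(p)$, with $\epsilon_p=0$ if $g(p)=\infty$. Then
\begin{equation}\label{eq:local}
\delta\Big(\sum c_jz^j\Big)=\sum(\delta c_j)\,z^j
-\frac{\epsilon_p}{m}\sum j\,c_j\,z^{j-m}.
\end{equation}
Indeed, the right side defines a derivation of $\C((z))$ which equals
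$\delta$ on $\C$ and kills $g$. Two derivations from $\C(\Sigma)$ to
$\C((z))$ which agree on $\C(g)$ are equal, as one sees by differentiating
minimal polynomials.

Now define meromorphic functions on $\Sigma$ by
$$u=\frac{\omega}{dg},\qquad h_1=\frac{\delta u}{u},\qquad
h_{j+1}=\delta h_j .$$

\begin{prop}\label{hj}
If $p\in D$ and $\epsilon_p\ne0$, then $h_j$ has a pole of order exactly
$jm_p$ at $p$. It has no other poles. At $p\in C_2$,
$$h_j=h_j(p)+(\delta^j\beta_p)\,z+O(z^2).$$
\end{prop}

\begin{demo}{Proof}
Write $u=z^{-\nu}U$ with $U$ a unit of $\C[[z]]$. If $g(p)\ne\infty$, then
$\nu=m_p-1+n_p$.

Suppose that $\epsilon_p=0$, which is the case for all $p\in C$. Then
$\delta$ acts on the coefficients only. So $h_1=\delta U/U$ is regular at
$p$, and so are all the $h_j$. If $p\in C_2$, then \eqref{eq:beta} shows that
$U$ is a constant multiple of $1+\beta_pz+\cdots$. Hence
$h_1=h_1(p)+(\delta\beta_p)z+\cdots$, and the expansion of $h_j$ follows.

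If $p\notin C\cup D$, then $m_p=1$ and $\nu=0$. Thus $u$ is a unit, and
$\delta$ preserves $\C[[z]]$ by \eqref{eq:local}. Again all $h_j$ are
regular.

Finally let $p\in D$ and $\epsilon_p\ne0$. Then $\nu>0$, and by
\eqref{eq:local} the leading term of $h_1$ is $(\nu\epsilon_p/m)z^{-m}$. The
same formula shows that $\delta$ turns a pole of order $l>0$ into a pole of
order exactly $l+m$.
\qed\end{demo}

Let $\kappa\in\{0,1,2,3\}$ be the number of the three omitted values which
are limit normals of catenoidal ends.

\begin{thm}\label{rigid}
Suppose that the Gauss map omits three values and that
$$d>(6+2\kappa)(\gamma-1),$$
which holds in particular if $d>12(\gamma-1)$. Then the curve $\Sigma$, the
function $g$, the points of $E$ and a non-zero constant multiple of $\omega$
are simultaneously defined over $\Qb$.
\end{thm}

\begin{demo}{Proof}
We claim that $g(p)$ is algebraic for all $p\in D$. If $g(p_0)$ is
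transcendental, where $p_0\in D$, there is a derivation $\delta$ of $\C$ with
$\epsilon_{p_0}=1$. Put $r=\kappa+1$, and choose
$(\lambda_1,\dots,\lambda_r)\ne0$ such that
$$\sum_{j=1}^r\lambda_j\,\delta^j\rho_a=0$$
for each of the $\kappa$ values $a\in\{0,1,\infty\}$ taken by $g$ at a
catenoidal end. Let $h=\sum\lambda_jh_j$.

By \ref{hj} the $h_j$ have poles of distinct orders at $p_0$, so $h$ is not
constant. The poles of $dh$ lie in $D$ and have order at most $rm_p+1$. By
\ref{hj} and the lemma in \ref{embedded}, $dh$ vanishes at every point of
$C_2$. Writing $N=2\gamma-2$, we get
$$\#C_2\le N+\sum_{p\in D}(rm_p+1).$$
With \eqref{eq:JM} this gives
\begin{equation}\label{eq:count}
2d\le3N+\sum_{p\in C\setminus C_2}n_p+\sum_{p\in D}(2rm_p+2+n_p).
\end{equation}
We compare the two sums with those in \eqref{eq:zeros}. For
$p\in C\setminus C_2$ we have $n_p\le3(n_p-2)\le(2r+1)(n_p-2)$. For $p\in D$,
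$$(2r+1)(2m_p-2+n_p)-(2rm_p+2+n_p)=(2r+2)(m_p-2)+2rn_p\ge0,$$
because $m_p\ge2$, or else $m_p=1$ and $n_p\ge2$. So the two sums in
\eqref{eq:count} add up to at most $(2r+1)N$. Therefore
$d\le(r+2)N=(6+2\kappa)(\gamma-1)$, contrary to the hypothesis. This proves
the claim.

The covering $g:\Sigma\to\mathbb P^1$ is thus branched only over algebraic
points, so it is defined over $\Qb$, see \cite[6.3]{ser92}. The points of
$C\cup D$ lie over algebraic points, hence are algebraic. They include the
ends and the support of the divisor of $\omega$. The differentials whose
divisor is at least that of $\omega$ form the line $\C\omega$, which is
therefore defined over $\Qb$.
\qed\end{demo}

\subsection{An Example}
Of the period conditions, the proof used only \eqref{eq:realres}. With this
input alone a bound on the degree cannot be avoided. Let $l\ge3$, and let $R$
be any polynomial of degree $l-2$ such that $x(x^l-1)R(x)$ has simple roots.
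Take
$$\Sigma:\ y^2=x(x^l-1)R(x),\qquad g=x^l,\qquad
\omega=\frac{dx}{x(x^l-1)\,y}.$$
Then $\gamma=l-1$, $d=2\gamma+2$ and $\alpha=l^2R(x)\,dx/y$. The form $\Psi$
has no zeros. Its poles are the $l+2$ points where $g\in\{0,1,\infty\}$, and
they are double. They are fixed by $y\mapsto-y$, which changes the sign of
$\Psi$, so all residues vanish. Thus all ends are embedded and planar, and
$\kappa=0$. But the roots of $R$ are umbilics and can be moved freely. For
$l=3$ we have $d=6(\gamma-1)$, which is exactly the threshold in
\ref{rigid}. We do not claim that the periods around the handles can be
closed.

\section{The Period Problem}

We need one fact from transcendence theory. It is proved in the appendix.

\begin{prop}\label{imag}
Let $\Sigma$, the points of $E$ and a meromorphic differential $\psi$ with
poles in $E$ be defined over $\Qb$. If all periods of $\psi$ on
$\Sigma\setminus E$ are purely imaginary, then $\psi=dF+\psi_1$, where $F$ is
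meromorphic and $\psi_1$ has at most simple poles.
\end{prop}

\subsection{Normalizing by the flux}\label{norm}
Assume the hypotheses of \ref{rigid}, and scale $\omega$ so that $\Psi$ is
defined over $\Qb$. We cannot yet apply \ref{imag} to $\Phi$, because the
matrix $B$ in \eqref{eq:B} may be transcendental. We allow two further
operations: rotating and dilating the surface, and multiplying $\Psi$ by a
non-zero algebraic multiple of a matrix in $O(3,\Qb)$. They preserve the form
of \eqref{eq:B}, the algebraicity of $\Psi$ and the inequality
$w\cdot w\ne0$.

Suppose that an end $p$ has non-zero flux. The vector $\Res_p\Psi$ is
algebraic, and it is not null because its image under $B$ is real and
non-zero. So we can arrange that $\Res_p\Psi=\Res_p\Phi=(0,0,1)$. Then $c=1$,
and $B$ is a complex orthogonal matrix fixing $(0,0,1)$. In particular
$\Phi_3=\Psi_3$ is defined over $\Qb$. By \ref{imag} and \ref{pairing},
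\begin{equation}\label{eq:w3}
w_3=P(\Phi_3)=0 .
\end{equation}

\begin{thm}\label{flux}
Consider a complete oriented minimal surface in $\R^3$ of genus $\gamma$ and
total curvature $-4\pi d$, with $d>12(\gamma-1)$. If two of its ends have
linearly independent fluxes, its Gauss map omits at most two values.
\end{thm}

By \eqref{eq:JM} this applies, for instance, to every surface with at least
$11\gamma-10$ ends, two of which are catenoidal and not parallel.

\begin{demo}{Proof}
Suppose that three values are omitted, and normalize as in \ref{norm} at one
of the two ends. At the other, let $v\in\R^2$ and $v'\in\Qb^2$ consist of the
first two components of the residues of $\Phi$ and of $\Psi$. Then
$v'\cdot v'=|v|^2>0$. Rotating the surface about the third axis and applying
an element of $O(2,\Qb)$ to $(\Psi_1,\Psi_2)$, we can make both vectors equal
to $(|v|,0)$. Now $B$ fixes the first and third basis vectors, so
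$B=\on{diag}(1,\pm1,1)$ and $\Phi$ is defined over $\Qb$. By \ref{imag} and
the first part of \ref{pairing} we get $w=0$. This contradicts
$w\cdot w\ne0$.
\qed\end{demo}

\subsection{The period conjecture}
When the fluxes of the ends are all parallel, they no longer determine $B$.
Eliminating $B$ leaves relations among the periods which are not linear, and
here we need a hypothesis.

Let $A$ be an abelian variety over $\Qb$. Choose a basis $(\eta_j)$ of
$H^1_{\rm dR}(A/\Qb)\subset H^1(A(\C),\C)$ and a basis $(\sigma_l)$ of
$H_1(A(\C),\mathbb Z)$. Recall that the Mumford--Tate group of $A$ is the
smallest algebraic subgroup of $GL(H^1(A(\C),\mathbb Q))$, defined over
$\mathbb Q$, whose complex points include the maps $\xi_s$, $s\in\C^*$, which
are $s$ on $H^{1,0}$ and $1$ on $H^{0,1}$.

\begin{conj*}[Grothendieck]
Every polynomial relation over $\Qb$ among the periods
$\int_{\sigma_l}\eta_j$ also holds for the numbers
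$\int_{\sigma_l}\xi\eta_j$, for every complex point $\xi$ of the
Mumford--Tate group.
\end{conj*}

By Deligne's theorem on Hodge cycles \cite{del82}, this is equivalent to the
usual statement that the transcendence degree of the field of periods is the
dimension of that group, see \cite[7.5]{and04}. We shall use only
$\xi=\xi_2$.

\begin{thm}\label{cond}
Assume this conjecture. Then the Gauss map of a complete, non-flat, oriented
minimal surface in $\R^3$ of genus $\gamma$ and total curvature $-4\pi d$
omits at most two values whenever $d>12(\gamma-1)$. If the surface has no
catenoidal ends, $d>6(\gamma-1)$ suffices.
\end{thm}

\begin{demo}{Proof}
Suppose that three values are omitted, so that \ref{rigid} applies. The proof
of \ref{flux} shows that the fluxes of the ends span at most a line. If they
all vanish, put $I=\{1,2,3\}$. Otherwise normalize as in \ref{norm} and put
$I=\{1,2\}$. In both cases $\Phi_j$ and $\Psi_j$ have no residues for
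$j\in I$, so they define classes in $H=H^1(\Sigma,\C)$. Consider the tensors
$$T=\sum_{j\in I}[\Phi_j]\otimes[\Phi_j],\qquad
T_0=\sum_{j\in I}[\Psi_j]\otimes[\Psi_j].$$
We have $T=cT_0$ by \eqref{eq:B} and \ref{norm}, and $T$ is real because the
classes $[\Phi_j]$ are purely imaginary. Hence
\begin{equation}\label{eq:rel}
T_0\text{ and }\overline{T_0}\text{ are linearly dependent in }H\otimes H .
\end{equation}

Let $T=T^{2,0}+T^{1,1}+T^{0,2}$ be the Hodge decomposition. The space $H$
consists of the differentials without residues modulo the exact ones. So, by
\ref{pairing}, $P$ defines a linear form on $H$ which vanishes on $H^{1,0}$.
Using \eqref{eq:w3} when $I=\{1,2\}$, we find
$$(P\otimes P)(T^{0,2})=(P\otimes P)(T)=w\cdot w\ne0 .$$
Thus $T^{0,2}\ne0$, and also $T^{2,0}=\overline{T^{0,2}}\ne0$.

Let $J$ be the Jacobian of $\Sigma$ and $\bar J$ the complex conjugate
variety. Both are defined over $\Qb$. Complex conjugation of points
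identifies $H^1(\bar J(\C),\C)$ with $H$, respecting the rational structures.
Under this identification the classes $\overline{[\Psi_j]}$ belong to
$H^1_{\rm dR}(\bar J/\Qb)$, and $H^{1,0}(\bar J)$ is $H^{0,1}(\Sigma)$.
Written out by means of $2\times2$ minors, \eqref{eq:rel} is therefore a
system of polynomial relations over $\Qb$ among the periods of
$A=J\times\bar J$. By the conjecture it survives when we apply $\xi_2$. This
means that
$$4T^{2,0}+2T^{1,1}+T^{0,2}\qquad\text{and}\qquad
T^{2,0}+2T^{1,1}+4T^{0,2}$$
are linearly dependent, which is impossible as $T^{2,0}$ and $T^{0,2}$ are
both non-zero.
\qed\end{demo}

\section{Appendix: Algebraic differentials with imaginary periods}

We prove Proposition \ref{imag}. It belongs to the theory of linear relations
among periods developed by Huber and W\"ustholz \cite{hw22}. For
differentials of the third kind, transcendence consequences of imaginary
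periods go back to Scholl \cite{sch86}. We argue directly from the analytic
subgroup theorem, in the following form, see \cite{wus89} and
\cite[Chapter 6]{hw22}.

\begin{thm*}[W\"ustholz]
Let $G$ be a connected commutative algebraic group over $\Qb$, and let
$v\in\on{Lie}G(\C)$ satisfy $\exp v\in G(\Qb)$. Then the smallest subspace of
$\on{Lie}G(\C)$ which is defined over $\Qb$ and contains $v$ is the Lie
algebra of a connected algebraic subgroup of $G$.
\end{thm*}

\begin{demo}{Proof of \ref{imag}}
Choose an effective divisor with support $E$ which bounds the poles of
$\psi$. Let $G$ be the corresponding generalized Jacobian and $j:M\to G$ the
Abel--Jacobi map, both defined over $\Qb$. By \cite[Chapter V]{ser88}, $j^*$
identifies the invariant 1-forms on $G$ with the differentials whose poles
are bounded by the divisor. The forms which vanish on the unipotent part of
$G$ correspond to the differentials with at most simple poles. Write
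$\psi=j^*\chi$.

Let $\bar G$ be the complex conjugate group, $\chi'$ the form on it conjugate
to $\chi$, and $j':M\to\bar G(\C)$ the antiholomorphic map obtained from $j$
by conjugation, so that $j'^*\chi'=\bar\psi$. A loop $\sigma$ in $M$ is
mapped by $(j,j')$ to a loop in $G\times\bar G$. Its class is an element
$v_\sigma$ of the kernel of the exponential map, and
$$(\chi+\chi')(v_\sigma)=2\on{Re}\int_\sigma\psi=0 .$$
The form $\chi+\chi'$ is defined over $\Qb$. Apply the theorem to $v_\sigma$
for a set of generators $\sigma$ of $H_1(M,\mathbb Z)$, and add up the
resulting subgroups. We obtain a connected algebraic subgroup
$K\subset G\times\bar G$ whose Lie algebra contains all $v_\sigma$ and is
annihilated by $\chi+\chi'$.

Put $Q=(G\times\bar G)/K$, and let $\phi,\phi':M\to Q(\C)$ be induced by
$(j,0)$ and $(0,j')$. The form $\chi+\chi'$ descends to $Q$, and its pullback
by $\phi$ is $\psi$. Since every $v_\sigma$ maps to zero in $\on{Lie}Q(\C)$,
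\begin{equation}\label{eq:opp}
\phi^*=-\phi'^*\qquad\text{on }H^1(Q(\C),\C).
\end{equation}

Let $S$ be the semi-abelian quotient of $Q$ by its unipotent part. That part
is contractible, so $H^1(Q(\C),\C)=H^1(S(\C),\C)$. This space is spanned by
the invariant holomorphic forms $\theta$ on $S$ and their conjugates. An
algebraic homomorphism from a unipotent group to $S$ is trivial. Hence
$$\phi^*\theta=\theta_1,\qquad\phi'^*\theta=\overline{\theta_2},$$
where $\theta_1,\theta_2$ are meromorphic differentials with at most simple
poles. By \eqref{eq:opp}, $\phi^*\bar\theta$ is cohomologous to $-\theta_2$.
So every class in the image of $\phi^*$ is represented by a meromorphic
differential with at most simple poles, all in $E$. Let $\psi_1$ be such a
representative of the class of $\psi$. Then $\psi-\psi_1$ has no periods on
$M$, and so it is the differential of a meromorphic function on $\Sigma$.
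\qed\end{demo}

\end{document}
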